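# Boolean term orders: universality of the Baues poset and sharpness of the Kraft–Pratt–Seidenberg bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maclagan asked whether boolean term orders are connected by flips and whether their Baues poset is spherical. Both answers are negative. The flip graph is disconnected for every $n\ge28$, and every finite simplicial complex is a homotopy retract of the Baues poset for all large $n$. We also solve Fishburn's problem for all large $n$: certifying that an order has no representing measure can require $n+1$ comparisons, so the 1959 upper bound of Kraft, Pratt and Seidenberg is sharp. Finally, the minimum number of flippable pairs is bounded independently of $n$, and the proportion of coherent orders tends to zero doubly exponentially.

## 1. Introduction

A *boolean term order*, or *comparative probability order*, is a total order on the subsets of $[n]$, with least element $\emptyset$, that satisfies de Finetti's axiom:
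$$A\prec B\iff A\cup C\prec B\cup C\qquad\text{whenever }C\cap(A\cup B)=\emptyset .$$
It is *coherent* if it is induced by additive weights. Disjoint sets $A\prec B$ form a *flippable pair* if $A\cup C$ and $B\cup C$ are consecutive for every such $C$. When $A\ne\emptyset$, reversing all these comparisons gives another term order. This operation is a *flip*.

Allowing ties and dropping the condition on $\emptyset$ gives Maclagan's *generalized partial term orders* [12]. Let $\Omega_n$ be their poset under refinement, with the top element (everything tied) removed. Let $\Omega_n^+$ be the subposet in which $\emptyset$ is strictly least. The coherent elements of $\Omega_n$ form an $(n-1)$-sphere.

### Previous results

**Flips and topology.** Maclagan [12, §7] asked whether the flip graph is connected, whether these posets are spherical, and how few flippable pairs an order can have. She verified connectivity for $n\le6$ and constructed orders with $n-1$ flippable pairs. Connectivity is listed as open in [3, 4]. Disconnectedness is known in other settings: triangulations (Santos [15]), extension spaces of certain realizable oriented matroids (Liu [11]), and mutation graphs (Gu and Knauer [8]). These results do not decide the questions for term orders.

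**Certificates.** An order is noncoherent exactly when there are comparisons $A_j\prec B_j$ and positive integers $\lambda_j$ with $\sum_j\lambda_j(1_{B_j}-1_{A_j})=0$ [10]. Let $f(n)$ be the least integer such that every noncoherent order on $[n]$ has such a certificate with at most $f(n)$ distinct comparisons. Determining $f(n)$ is Fishburn's problem, also stated in [12, §2].

Kraft, Pratt and Seidenberg [10] showed that $f(n)\le n+1$. Fishburn [7] proved $f(n)\ge n-1$ for $n\ge5$ and conjectured equality. Conder and Slinko [5] refuted this by showing $f(7)\ge7$. Marshall [13] obtained $f(n)\ge n$ for further values of $n$, using primes that satisfy a computer-checked arithmetic condition. I know of no earlier order requiring $n+1$ comparisons.

**Enumeration.** Let $t_n$ be the number of term orders on $[n]$, with $t_0=1$. Fine and Gill [6] showed that $O(3^{n^2})$ of them are coherent. Maclagan asked whether the coherent proportion tends to zero.

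### New results

We identify a poset with its order complex. A space $\Delta$ is a *homotopy retract* of $U$ if there are maps $\Delta\to U\to\Delta$ whose composite is homotopic to the identity.

**Theorem A.** *Let $\Delta$ be a nonempty finite simplicial complex. For all sufficiently large $n$ there is a set $U\subseteq\Omega_n^+$ that is a union of connected components of $\Omega_n$, contains no coherent order, and has $\Delta$ as a homotopy retract.*

In particular, $\Omega_n$ and $\Omega_n^+$ are disconnected for all large $n$. Any prescribed finitely generated abelian group is eventually a direct summand of their homology in any prescribed positive degree. Any finitely presented group is eventually a retract of the fundamental group of a component.

**Theorem B.** *For every $n\ge28$, the flip graph has at least $t_{n-28}$ components that contain no coherent order. Each of these $t_{n-28}$ components contains an order with at most $3^{28}$ flippable pairs.*

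**Theorem C.** *For all sufficiently large $n$, we have $f(n)=n+1$.*

**Theorem D.** *For all large $n$, we have $F_n\le\log_2t_n\le1.71^n$, where $F_n$ is the $n$th Fibonacci number.*

Thus the flip graph has doubly exponentially many components, and the coherent proportion is doubly exponentially small. These results address four of the five questions in [12, §7]. The remaining one, on the maximum number of facets of a coherent region, is not treated here. I have not optimized constants or thresholds.

## 2. Sign functions

Put $T=\{-1,0,1\}$. A *sign function* is an odd map $\sigma:T^n\to\{-,0,+\}$ satisfying the **triple rule**: if $x+y+z=0$ in $T^n$, then $\sigma(x),\sigma(y),\sigma(z)$ are all zero or include both $+$ and $-$.

Checking one coordinate at a time shows that the zero-sum triples are exactly the triples $(1_B-1_A,\,1_C-1_B,\,1_A-1_C)$. So the rule
$$A\prec B\iff\sigma(1_B-1_A)=+$$
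identifies sign functions with generalized partial term orders. Here $\sigma$ refines $\tau$ if they agree wherever $\tau$ is nonzero. Membership in $\Omega_n^+$ means that $\sigma(e_i)=+$ for all $i$. Term orders are the members of $\Omega_n^+$ that vanish only at $0$.

If $x=y+z$ in $T^n$, the triple rule gives:

- **(Down)** If $\sigma(y),\sigma(z)\ge0$ and $\sigma(x)=0$, then $\sigma(y)=\sigma(z)=0$.
- **(Up)** If $\sigma(y)=\sigma(z)=0$, then $\sigma(x)=0$.

We may *break ties* by redefining $\sigma$ on $\sigma^{-1}(0)$, using any odd function that satisfies the triple rule there. The result is a sign function, since every other zero-sum triple already has both signs.

A flip changes $\sigma$ only at $\pm(1_B-1_A)$. Moreover, **the vector of a flippable pair is not a sum of two positive vectors**. Indeed, such a decomposition would give sets $A\cup C\prec E\prec B\cup C$.

Finally, let $G$ be a simple graph. An *arc* is an oriented edge. A *realization* of $G$ is a family of linearly independent vectors $p_v\in\mathbb Z^m$, indexed by its vertices, such that the span $H$ of all differences $[u,v]:=p_v-p_u$ satisfies
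$$H\cap T^m=\{0\}\cup\{[u,v]:uv\text{ is an edge}\}.$$
We then identify the arc $u\to v$ with $[u,v]$. Three arcs sum to zero exactly when they traverse a triangle. A generic integer vector $w\in H^\perp$ is nonzero on $T^m\setminus H$.

## 3. The flip graph

The *lock* $L$ has vertex set $\mathbb Z/15$ and *forward arcs* $v\to v+s$ for $s\in\{1,2,4,8\}$. No two or three of these steps, with repetition allowed, sum to $0$ modulo $15$. So the forward arcs orient a simple graph and form no directed triangle. Two vertices are adjacent exactly when they differ both modulo $3$ and modulo $5$.

Every forward arc is a sum of two forward arcs, and is also a summand of one:
$$[v,v+s]=[v,v+8s]+[v+8s,v+16s],\tag{1}$$
$$[v,v+2s]=[v,v+s]+[v+s,v+2s].\tag{2}$$

**Lemma 1.** *The lock has a realization in $\mathbb Z^{28}$.*

*Proof.* In $\mathbb Z^6$, put $b_j=e_1+\dots+e_j-e_{j+1}$ for $1\le j\le5$. These vectors form a basis of $(1,1,2,4,8,16)^\perp$. Each weight after the first is the sum of its predecessors, so the only vectors of $T^6$ in this hyperplane are $0$ and $\pm b_j$. Also put $q_1=(1,0)$, $q_2=(-1,1)$, $q_3=(-1,-1)$. No difference of two distinct $q_i$ lies in $T^2$.

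Label the vertices by $(i,j)\in[3]\times[5]$ according to their residues. Use three blocks of six coordinates and five blocks of two. Let $p_{(i,j)}$ have $b_j$ in the $i$th large block, $q_i$ in the $j$th small block, and zeros elsewhere. These vectors are independent.

Suppose $\sum c_{ij}p_{(i,j)}\in T^{28}$ and $\sum c_{ij}=0$. The large blocks force each of the three rows of $c$ to be zero or a signed unit vector. So $c=0$, or $c$ has one $+1$ and one $-1$, in different rows. The small blocks force different columns, so the two vertices are adjacent. Conversely, adjacent vertices have vectors with disjoint supports, so their difference lies in $T^{28}$. ∎

**Proof of Theorem B.** Take $H$ and $w$ for this realization. No $e_i$ lies in $H$, so after changing signs of coordinates we may assume all $w_i>0$.

Let $\rho$ be any term order on $n-28$ elements. For $(y,x)\in T^{28}\times T^{n-28}$, define
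$$\sigma_\rho(y,x)=\begin{cases}\operatorname{sign}(w\cdot y)&y\notin H,\\ \rho(x)&y\in H,\ x\ne0,\\ \pm&x=0\text{ and }\pm y\text{ is a forward arc}.\end{cases}$$
This breaks ties twice, so it is a term order.

Let $K$ be the set of its positive vectors with $y\in H$. Every member of $K$ is a sum of two members of $K$. For $x=0$ this is (1). For $x\ne0$, choose a forward arc $a$ with $y-a\in H\cap T^{28}$. This is immediate if $y$ is zero or forward, and it follows from (2) if $-y$ is forward. Then $(y,x)=(y-a,x)+(a,0)$.

Consequently, no order that is positive on $K$ admits a flip in $K$. Every order in the component of $\sigma_\rho$ is therefore positive on $K$, and distinct $\rho$ give distinct components. No linear functional is positive on $K$, since an element minimizing it could not be a sum of two elements of $K$. So these components contain no coherent order.

Finally, suppose $(y,x)$ is the vector of a flippable pair of $\sigma_\rho$. Then $y\notin H$. If some $x_i\ge0$, then $(y,x)=(y,x-e_i)+(0,e_i)$ is a sum of two positive vectors. So $x=(-1,\dots,-1)$, which leaves at most $3^{28}$ possibilities. ∎

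## 4. Universality

Theorem B does not by itself disconnect $\Omega_n$, because every $\sigma_\rho$ refines the coherent partial order defined by $w$. We now build orders in which a tie in the lock forces everything to be tied.

For a graph $G$ and a set $R$ of arcs, let $P(G,R)$ consist of the antisymmetric maps $s$ from arcs to $\{-,0,+\}$ that are positive on $R$ and satisfy the triple rule around each triangle. Order these maps by refinement. Each such $s$ induces a weak order on every clique.

Theorem A follows at once from the next two propositions.

**Proposition 2.** *Every nonempty finite simplicial complex $\Delta$ is a homotopy retract of some $P(G,R)$.*

**Proposition 3.** *Suppose $P(G,R)\neq\emptyset$. For all large $n$ there is a union $U\subseteq\Omega_n^+$ of components of $\Omega_n$, containing no coherent order, with order-preserving maps $P(G,R)\to U\to P(G,R)$ whose composite is the identity.*

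### Proof of Proposition 2

Let $\Delta$ have vertex set $[k]$. Start with $k$ vertex-disjoint arcs $x_1,\dots,x_k$. Define the *clauses* to be the set $\{x_1,\dots,x_k\}$ and, for each nonface $N$, the set of reversed arcs $\{-x_i:i\in N\}$.

For each clause $\{b_1\to c_1,\dots,b_r\to c_r\}$, add a new clique on vertices $a_0,\dots,a_r$, together with the edges $b_ja_{j-1}$, $b_ja_j$ and $a_jc_j$. Put the arcs
$$a_0\to a_r,\qquad b_j\to a_{j-1},\qquad a_j\to c_j$$
in $R$. The only triangles outside the cliques are $b_ja_{j-1}a_j$ and $b_ja_jc_j$.

For $s\in P(G,R)$, some arc $a_{j-1}\to a_j$ in each clique is positive. The two triangles then force $b_j\to c_j$ to be positive. So every clause has a positive arc, and
$$F(s)=\{i:s(x_i)=+\}$$
is a nonempty face of $\Delta$. Refining $s$ can only enlarge $F(s)$.

Conversely, take a point $t\in\Delta$ in barycentric coordinates. Give $\pm x_i$ the value $\pm(2kt_i-1)$. In each clause, let $\ell_j$ be the value of $b_j\to c_j$. At least one $\ell_j$ is at least $1$. Assign the remaining values as follows:

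- The arcs $b_j\to a_{j-1}$ and $a_j\to c_j$ get value $1$.
- The arc $b_j\to a_j$ gets value $\ell_j-\frac12$.
- The clique arcs get the differences of heights $h$, where $h(a_j)-h(a_{j-1})=(r+1)\max(2\ell_j-1,0)-1$.

Then $h(a_r)>h(a_0)$. Around $b_j\to a_{j-1}\to a_j\to b_j$, the first value is positive, and the second or third is negative according as $\ell_j\le\frac12$ or $\ell_j>\frac12$. Around $b_j\to a_j\to c_j\to b_j$, the values $\ell_j-\frac12,\ 1,\ -\ell_j$ also include both signs. So the signs of the values define $s_t\in P(G,R)$.

The values are continuous and piecewise linear in $t$. Choose a subdivision $\Delta'$ such that $s_t$ is constant on each open simplex. By continuity, the signs on a simplex refine those on its faces. We obtain order-reversing maps
$$\{\text{nonempty faces of }\Delta'\}\longrightarrow P(G,R)\xrightarrow{\ F\ }\{\text{nonempty faces of }\Delta\}.$$
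Since $F(s_t)\subseteq\operatorname{supp}t$, the induced map $\Delta\to\Delta$ takes each closed simplex of $\Delta$ into itself. It is therefore homotopic to the identity. ∎

### An amplifier

We need weights whose signed subset sums cover a superexponential range with no large multiplicative gap. The construction is inspired by those of Håstad [9] and Alon and Vũ [2].

**Lemma 4.** *Let $d\ge1$ and $N=2^d$. There are $g\in\mathbb Z^N$ and $f_1,\dots,f_p\in T^N$ such that, with $W=g\cdot f_p$,*
$$g\cdot f_1=1,\qquad 0<g\cdot f_{t+1}\le8\,g\cdot f_t,\qquad W\ge2^{dN/2},\qquad 0<g_i<W.$$

*Proof.* Index the coordinates by the subsets $S_1,\dots,S_N$ of $[d]$, listed by nondecreasing size. Define
$$\hat f(S)=\sum_{A\subseteq S}(-1)^{|S\setminus A|}f(A),\qquad \gamma_1=1,\qquad\gamma_{j+1}=2^{|S_j|+2}\gamma_j,$$
and define $g$ by $g\cdot f=\sum_j\gamma_j\hat f(S_j)$. Note that $\sum_{i<j}2^{|S_i|}\gamma_i\le\gamma_j/3$.

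For $1\le t\le2^{|S_j|}$, choose $t$ subsets of $S_j$. Set $f(A)=(-1)^{|S_j\setminus A|}$ if $A\cap S_j$ is a chosen subset, and $f(A)=0$ otherwise. Then $\hat f$ is supported on subsets of $S_j$, and $\hat f(S_j)=t$. Hence
$$|g\cdot f-t\gamma_j|\le\gamma_j/3.$$

List these vectors in lexicographic order of $(j,t)$. The first has value $1$. The ratio of consecutive values is at most $7/2$ for fixed $j$, and at most $8$ when $j$ increases. The last value is $W\ge(2^d-\frac13)\gamma_N\ge2^{dN/2}$. Each $|g_i|$ lies in $[\frac23\gamma_N,\frac43\gamma_N]$. Change signs of coordinates to make $g$ positive. ∎

### Proof of Proposition 3

**Step 1: attach locks.** Let $Y$ be the graph on $o,q,v_1,\dots,v_4$ with six *short* arcs
$$v_i\to v_{i+1}\ \ (i\bmod4),\qquad o\to q,\qquad q\to v_1,$$
and four *long* arcs $o\to v_i$. Take the disjoint union of $G$, $Y$, three locks $L_1,L_2,L_3$, and a single arc $h$. Mark the arcs of $R$, the short arcs, and one forward arc of each $L_j$.

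For each marked arc, glue in a new lock, identifying its arc $0\to1$ with $h$ and its arc $6\to10$ with the marked arc. The lock has no edge between $\{0,1\}$ and $\{6,10\}$. So every triangle of the resulting graph $G'$ lies in $G$, in $Y$, or in one lock. Let $K_0$ be the set of forward arcs of all the locks.

For $s\in P(G,R)$, define an antisymmetric function $\varphi_s$ on arcs. It equals $s/2$ on $G$ (reading signs as $0,\pm1$), $1/2$ on $K_0$, and $3/2$ on the long arcs. Put $\varphi_s(0)=0$. By inspection:

$(*)$ Around each triangle, the values either sum to $0$, or all lie in $\frac12+\mathbb Z$ and sum to $\pm\frac12$.

**Step 2: realize $G'$.** Map $c\in\mathbb R^{V(G')}$ to the vector in $\mathbb R^m$ with the following coordinates: all $c_v$, all $c_u+c_v$ for distinct vertices, and all $c_u-c_v$ for distinct nonadjacent vertices. Let $p_v$ be the image of $e_v$.

If $c\ne0$ has sum zero, its image lies in $T^m$ exactly when $c=e_v-e_u$ for an edge $uv$. So this is a realization. Take $H$ and $w$ as in Section 2. Again no $e_i$ lies in $H$, and we may assume all $w_i>0$.

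Each coordinate involves at most two vertices. Hence **each coordinate vanishes on all arcs of at least one of $L_1,L_2,L_3$.**

**Step 3: add the amplifier.** Choose $d$ maximal with $10\cdot2^d\le n-m$. On the remaining $n-m$ coordinates, place ten disjoint copies of the weights of Lemma 4, and give the leftover coordinates weight $1$. Call the resulting vector $g$. Write $f_t^j$ for the vector $f_t$ in the $j$th copy.

For large $n$, we can choose a real $\lambda$ with $0<\lambda<W/(2\|w\|_\infty)$ such that
$$|\lambda w\cdot y+g\cdot a|\ge2\qquad\text{for all }y\in T^m\setminus H,\ a\in T^{n-m}.\tag{3}$$
Indeed, $|w\cdot y|\ge1$, so the excluded values of $\lambda$ have measure at most $4\cdot3^n$. On the other hand, $w$ is fixed and $\log W$ is at least of order $n\log n$.

Define
$$\operatorname{val}_s(y,a)=\begin{cases}\lambda w\cdot y+g\cdot a&y\notin H,\\ \varphi_s(y)+g\cdot a&y\in H,\end{cases}\qquad\sigma_s=\operatorname{sign}\operatorname{val}_s .$$
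We check the triple rule on a zero-sum triple $(y_i,a_i)$.

- If no $y_i$ lies in $H$, the values sum to zero.
- If exactly one lies in $H$, the sum of the values has absolute value at most $3/2$, while two of the values have absolute value at least $2$. So both signs occur.
- Otherwise all three lie in $H$. If some $y_i=0$, the values sum to zero. If not, $(*)$ shows that the values either sum to zero or are three elements of $\frac12+\mathbb Z$ with sum $\pm\frac12$. In the latter case both signs occur.

So $\sigma_s$ is a sign function. Refining $s$ changes only integer values, and changes them by at most $1/2$. Hence $s\mapsto\sigma_s$ preserves order. The restriction of $\sigma_s$ to the arcs of $G$ is $s$.

**Step 4: one tie forces all ties.** Let $E$ be the set of vectors $x=(y,a)\in T^n$ that have $y\in\{0,\pm e_1,\dots,\pm e_m\}$ and value at least $1$. This set does not depend on $s$. For $x\in E$, choose a lock $L(x)\in\{L_1,L_2,L_3\}$ whose arcs vanish on the support of $y$. Put
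$$K=K_0\ \cup\ E\ \cup\ \{x-b:x\in E,\ b\text{ a forward arc of }L(x)\}\ \cup\ \{[o,v_i]-f_1^j:i\le4,\ j\le10\}.$$
Then $K\subseteq T^n$, and every $\operatorname{val}_s$ is at least $1/2$ on $K$. All $n$ unit vectors belong to $E$, by (3) and the positivity of $g$.

*Claim. A sign function $\sigma$ that is nonnegative on $K$ and has a zero in $K$ is identically zero.*

Every element of $K$ is the sum of an element of $K$ and an element of $K_0$. This follows from (1) and the identities
$$\begin{aligned}x&=(x-b)+b,\\ x-[v,v+r]&=(x-[v,v+2r])+[v+r,v+2r],\\ [o,v_i]-f_1^j&=([o,v_{i-1}]-f_1^j)+[v_{i-1},v_i].\end{aligned}$$
By (Down), $\sigma$ vanishes on a forward arc of some lock, say of step $r$. Applying (1) and (Down) $i$ times gives $2^i$ consecutive tied arcs of step $8^ir$. For $i=4,5,6,7$, these cover all forward arcs of that lock. The ties then spread through the shared arcs to all of $K_0$.

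By (Up), $[o,v_1]=[o,q]+[q,v_1]$ is tied. Since $[o,v_1]=([o,v_1]-f_1^j)+f_1^j$, (Down) shows that every $f_1^j$ is tied.

Suppose all ten vectors $f_t^j$ are tied. Fix $j$ and let $z=\sum_{i\ne j}f_t^i$, which is tied by (Up). Both $f_{t+1}^j$ and $z-f_{t+1}^j$ belong to $E$, because the latter has value at least $(9-8)\,g\cdot f_t^j\ge1$. So $f_{t+1}^j$ is tied by (Down). By induction, every $f_p^j$ is tied.

For each of the $n$ coordinates $i$, choose a copy $j$ that does not contain it. Then $f_p^j-e_i\in E$, because $\lambda\|w\|_\infty<W/2$ and the entries of $g$ are integers less than $W$. So $e_i$ is tied by (Down). Now (Up) gives $\sigma=0$, which proves the claim.

**Step 5: conclusion.** Let $U$ be the set of sign functions that are positive on $K$. It is closed under refinement. By the claim, it is also closed under coarsening within $\Omega_n$. So it is a union of components.

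It lies in $\Omega_n^+$ because $K$ contains the unit vectors. It contains no coherent order, by (1). Since $R\subseteq K$, restriction to the arcs of $G$ is an order-preserving map $U\to P(G,R)$, and $s\mapsto\sigma_s$ is a section of it. This proves Proposition 3 and Theorem A. ∎

## 5. Fishburn's problem

We prove a stronger geometric statement. Vectors in this section are row vectors, and $\|\cdot\|$ is the Euclidean norm.

**Theorem 5.** *For all large $n$ there is a basis $x_1,\dots,x_n\in T^n$ of $\mathbb Z^n$ in which every vector of $T^n\setminus\{0,\pm x_1,\dots,\pm x_n\}$ has all coordinates strictly positive or all coordinates strictly negative.*

**Proof of Theorem C from Theorem 5.** Declare positive the vectors $-x_1,\dots,-x_n$ and all vectors of $T^n$ whose coordinates in this basis are strictly positive. Exactly one vector of each nonzero pair $\pm y$ is then positive.

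Consider a linear dependence with positive coefficients among positive vectors. Since the $x_i$ are independent, it uses a vector of the second kind. To cancel each coordinate, it must then use every $-x_i$. So it has at least $n+1$ distinct terms.

In particular, the triple rule holds. Such a dependence exists, since every vector of the second kind gives one. After changing signs of the standard coordinates, we obtain a noncoherent term order all of whose certificates use at least $n+1$ comparisons. The upper bound [10] completes the proof. ∎

Subspaces containing few vectors of $T^n$ also underlie the constructions in [5, 13]. To prove Theorem 5, we choose most of a basis at random and complete it with long integer vectors. We then encode the long vectors by randomized binary expansions.

Set
$$k=\lfloor n^{0.9}\rfloor,\quad h=\lceil4\log_2n\rceil,\quad\ell=7(h+1),\quad m=n-k(\ell-1),\quad r=m-k.$$
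Thus $m\sim r\sim n$. Throughout, $n$ is sufficiently large.

### 5.1 A sparse lattice

We use the following theorem of Rudelson and Vershynin [14, Theorem 1.1]. Let an $m\times r$ matrix, $m\ge r$, have independent entries with a fixed subgaussian distribution of mean $0$ and variance $1$. Then its least singular value is at most $\epsilon(\sqrt m-\sqrt{r-1})$ with probability at most $(C\epsilon)^{m-r+1}+e^{-cm}$. Here $C,c>0$ depend only on the distribution.

**Lemma 6.** *There is $M\in T^{r\times m}$, with rows $M_1,\dots,M_r$ generating a lattice $\Lambda$, such that:*

1. *$\|bM\|\ge n^{1/3}\|b\|$ for all $b\in\mathbb R^r$;*
2. *$\Lambda\cap[-300,300]^m$ has at most $(2n+1)^{\sqrt n}$ elements, and each nonzero one has at least $m/2$ nonzero coordinates;*
3. *$\Lambda\cap T^m=\{0,\pm M_1,\dots,\pm M_r\}$;*
4. *$\mathbb Z^m/\Lambda$ is torsion-free.*

*Proof.* Choose the entries independently and uniformly from $T$. We show that each property holds with probability tending to $1$. Property 1 follows from the cited theorem, since $\sqrt m-\sqrt{r-1}\ge k/(2\sqrt m)$.

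Given property 1, an integer vector $b$ with $\|bM\|_\infty\le300$ satisfies $\|b\|_1\le\|b\|^2\le\sqrt n$. There are at most $(2n+1)^{\sqrt n}=e^{o(m)}$ integer vectors with $\|b\|_1\le\sqrt n$. Fix a nonzero one. The coordinates of $bM$ are independent, and each is nonzero with probability at least $2/3$. If $b$ is not a signed unit vector, each coordinate lies outside $T$ with probability at least $1/9$, since two settings of at most two entries give values differing by at least $4$. Chernoff's bound and a union bound give properties 2 and 3.

By the Smith normal form, property 4 says that the columns generate $\mathbb Z^r$. A uniform ternary vector lies in a given subspace of codimension $j$ over $\mathbb F_p$ with probability at most $(2/3)^j$. Exposing rows one at a time, the first $r+\lceil k/2\rceil$ columns therefore have rank less than $r$ modulo $p$ with probability at most $2(2/3)^{k/2}$. With probability tending to $1$, they have full rank modulo every prime $p\le e^{k/10}$.

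They then generate a subgroup of index at most $r^{r/2}$, by Hadamard's inequality. This index has at most $5n\log n/k=o(k)$ prime factors, counted with multiplicity. A proper subgroup omits some $e_i$, so each of the remaining $\lfloor k/2\rfloor$ columns lies outside it with probability at least $1/3$. Each such event removes a prime factor from the index. So the index reaches $1$ with probability tending to $1$. ∎

### 5.2 Completing the basis

**Lemma 7.** *There are $z_1,\dots,z_k$ such that $M_1,\dots,M_r,z_1,\dots,z_k$ is a basis of $\mathbb Z^m$ with the following properties. Here $z_i^*$ is the component of $z_i$ orthogonal to the preceding basis vectors.*

1. *$\|z_i\|\le n^4$ for all $i$, and $\|z_i^*\|\ge n$ for $i<k$.*
2. *$z_i=z_i^*-\sum_{j<i}\mu_{ij}z_j^*-\sum_j\nu_{ij}M_j$, with all $\mu_{ij},\nu_{ij}\in[1,2)$.*
3. *If $v\in\Lambda+\sum t_iz_i$, where $t\in\mathbb Z^k\setminus\{0\}$ and $|t_k|\le n^2$, then $\|v\|\ge n$.*

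*Proof.* Consider any lattice of rank at least two that is generated by vectors of norm at most $1$. Let $b$ be a shortest nonzero vector. Take a shortest nonzero vector in the projection orthogonal to $b$, and lift it to a lattice vector $b'$ of norm at most $2$. The pair $b,b'$ extends to a basis. For some integer $j$, the vector $a=b'+jb$ has norm in $[n,n+1]$, and the pair $a,b$ also extends to a basis.

By Lemma 6(4), the rows of $M$ extend to a basis of $\mathbb Z^m$. Apply the observation above repeatedly to the projection of $\mathbb Z^m$ orthogonal to the vectors already chosen. For $i\le k-2$, let $z_i$ be a lift of $a$. In the final lattice, which has rank two, let $z_{k-1}$ lift $b+(n^2+2)a$ and let $z_k$ lift $a$.

We check property 3. If $t_{k-1}\ne0$, the projection of $v$ to the final lattice has norm at least
$$(n^2+2)\|a\|-1-n^2\|a\|\ge n.$$
If $t_{k-1}=0$ and $t_k\ne0$, this projection is $t_ka$. Otherwise $\|v\|\ge\|z_i^*\|\ge n$, where $i$ is the largest index with $t_i\ne0$.

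Finally, add to each $z_i$ suitable integer multiples of $z_{i-1},\dots,z_1$, in that order, and then of the $M_j$. This achieves property 2 and does not affect the preceding argument. Property 2 gives $\|z_i\|=O(n^3)$. ∎

### 5.3 Ternary encoding

Let $J=[k]\times\{0,\dots,h\}\times[7]$. The indices with a given first entry form a *group*. Those with given first two entries form a *level*. Let $\alpha_i\in\mathbb Z^J$ equal $2^t$ on level $(i,t)$ and zero outside group $i$. Put $\mathcal A=\sum_i\mathbb Z\alpha_i$.

A *basic relation* is a vector of one of two forms:

- $e_j-e_{j'}$, where $j\ne j'$ lie in the same level;
- $e_j-e_{j'}-e_{j''}$, where $j$ lies in level $(i,t+1)$ and $j'\ne j''$ lie in level $(i,t)$.

A *test* is a basic relation, or a sum or difference of two basic relations with disjoint supports. Every test is orthogonal to $\mathcal A$, has at most six nonzero entries, and meets at most two groups.

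**Lemma 8.** *If $c\in\mathbb Z^J$ satisfies $|c\cdot\kappa|\le1$ for all tests $\kappa$, then $c$ is congruent modulo $\mathcal A$ to $0$ or to some $\pm e_j$.*

*Proof.* Say that $c$ violates a basic relation if their product is nonzero. It cannot violate two with disjoint supports. So $c$ is nonconstant on at most one level. On such a level, six entries are equal, and the remaining entry $c_j$ differs from them by $\pm1$.

Correct this entry, if it exists, to obtain $c'$ constant on every level. If $c'$ violated a three-term relation, it would violate all such relations between those two levels. Two of these have disjoint supports avoiding $j$, and $c$ would violate both. Hence $c'\in\mathcal A$. ∎

Let $D$ be the matrix with rows indexed by $J$ and with the $k(\ell-1)$ columns
$$e_{(i,t,s)}-e_{(i,t,1)}\quad(2\le s\le7),\qquad e_{(i,t+1,1)}-e_{(i,t,1)}-e_{(i,t,2)}\quad(t<h).$$
Deleting the rows $(i,0,1)$ leaves a square matrix that is unitriangular in lexicographic order. In particular, $cD$ determines $c\in\mathbb Z^J$ modulo $\mathcal A$.

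If $\|cD\|_\infty\le1$, then
$$c=\sum_i\theta_i\alpha_i+\varepsilon,\qquad\text{where }\theta_i=2^{-h}c_{(i,h,1)}\text{ and }\|\varepsilon\|_\infty\le3.\tag{4}$$
Indeed, $\varepsilon_{(i,h,1)}=0$ and $|\varepsilon_{(i,t+1,1)}-2\varepsilon_{(i,t,1)}|\le2$. Downward induction gives $|\varepsilon_{(i,t,1)}|\le2$, and the other entries of the level differ from this one by at most $1$.

We next choose a random $Q\in T^{J\times m}$ with $\alpha_iQ=z_i$ for all $i$. For each group $i$ and column $a$, form a *reference vector* on that group. It has the binary digits of $|z_{i,a}|$, multiplied by the sign of $z_{i,a}$, in the positions $(i,t,1)$, and zeros elsewhere. Call a ternary vector on the group *admissible* if its product with $\alpha_i$ is $z_{i,a}$ and it differs from the reference vector in at most twelve positions. Choose this part of $Q$ uniformly among the admissible vectors, independently for all $(i,a)$. There are at most $(3\ell)^{12}$ choices for each part. Put $\delta=(3\ell)^{-24}$.

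$(**)$ For each test $\kappa$ and each column index, there is a vector $q$ vanishing on $\operatorname{supp}\kappa$ such that both $q+\kappa$ and $q-\kappa$ are possible values of that column.

To see this, start with the reference column. Move each digit that lies in $\operatorname{supp}\kappa$ to a position of the same level outside $\operatorname{supp}\kappa$. Such a position exists because levels have seven elements. After adding $\pm\kappa$, at most twelve positions have changed.

Define the $n\times n$ ternary matrix
$$X=\begin{pmatrix}M&0\\Q&D\end{pmatrix}.$$
Integer row operations replace row $(i,0,1)$ by $\alpha_i(Q\ \,D)=(z_i,0)$. The resulting matrix is block triangular with unimodular diagonal blocks. So the rows of $X$ form a basis of $\mathbb Z^n$.

### 5.4 Proof of Theorem 5

Write $y\in T^n$ as $(b,c)X$, with $b\in\mathbb Z^r$ and $c\in\mathbb Z^J$. Then (4) applies to $c$, and
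$$y_0:=bM+cQ\in T^m.$$

**Claim 1.** *With probability tending to $1$, the only $y\in T^n$ with $|\theta_k|\le n^2-4$ are zero and the signed rows of $X$.*

There are at most $3^{k\ell}$ possible classes of $c$ modulo $\mathcal A$. In each class, fix a representative $\bar c$. Take it to be $0$ or $\pm e_j$ if possible, and otherwise take it to vanish at all indices $(i,0,1)$. Writing $c=\bar c+\sum t_i\alpha_i$, we have $|t_k|\le|\theta_k|+4\le n^2$ and
$$y_0=\bar cQ+v,\qquad v=bM+\sum_it_iz_i.$$
Fix $\bar c$ and $t_k$. There are three cases.

*Case 1: $\bar c=0$.* Lemma 7(3) gives $t=0$. By Lemma 6(3), $y$ is zero or a signed row.

*Case 2: $\bar c=\pm e_j$.* Here $\|v\|_\infty\le2$, so again $t=0$ and $v\in\Lambda$. If $v=0$, then $y$ is a signed row. Otherwise, by Lemma 6(2), there are at most $(2n+1)^{\sqrt n}$ possible $v$, each with at least $m/2$ nonzero coordinates.

By $(**)$, each entry $Q_{ja}$ takes each of the values $\pm1$ with probability at least $\delta$. When $v_a\ne0$, one of these values puts coordinate $a$ of $y_0$ outside $T$. So a fixed $v\neq0$ gives $y_0\in T^m$ with probability at most $(1-\delta)^{m/2}$.

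*Case 3: all other $\bar c$.* Lemma 8 gives a test $\kappa$ with $|\bar c\cdot\kappa|\ge2$. Condition on the rows of $Q$ outside the one or two groups that $\kappa$ meets. The coordinates of $\bar cQ$ remain independent. By $(**)$, each takes two values differing by at least $4$, each with probability at least $\delta$. So a fixed $v$ gives $y_0\in T^m$ with probability at most $(1-\delta)^m$.

Few vectors $v$ need to be considered. Apply (4) to $\bar c$. The products $\alpha_iQ$ are fixed, and at most $24$ unconditioned entries of each column differ from the reference. Hence $\bar cQ$ is always within $24\cdot2\cdot3=144$ of a fixed vector in the supremum norm. Any two feasible $v$ therefore differ by at most $290$ in each coordinate. They have the same $t_k$, so Lemma 7(3) shows that their difference lies in $\Lambda$. By Lemma 6(2), there are at most $(2n+1)^{\sqrt n}$ of them.

The total probability of failure is thus at most
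$$3^{k\ell}(2n^2+1)(2n+1)^{\sqrt n}(1-\delta)^{m/2}.$$
This tends to zero, because $k\ell=O(n^{0.9}\log n)$ while $\delta m$ has order $n/(\log n)^{24}$. This proves Claim 1.

**Claim 2.** *If $\theta_k>n^2-4$, then all entries of $b$ and $c$ are positive.*

By (4),
$$y':=y_0-\varepsilon Q=bM+\sum_i\theta_iz_i,\qquad\|y'\|\le(1+3k\ell)\sqrt m\le n^{3/2}.$$
For $j<k$, take the component along $z_j^*$. Lemma 7 gives
$$\Big|\theta_j-\sum_{i>j}\mu_{ij}\theta_i\Big|\le n^{3/2}.$$
All $\mu_{ij}\ge1$, so downward induction gives $\theta_j\ge\theta_k-n^{3/2}>3$ for every $j$. By (4), all entries of $c$ are positive.

Next, project $y'$ onto the row space of $M$. Lemma 6(1) gives
$$\Big|b_j-\sum_i\nu_{ij}\theta_i\Big|\le n^{3/2}.$$
All $\nu_{ij}\ge1$, so every $b_j$ is positive. This proves Claim 2.

Choose $Q$ for which Claim 1 holds. Claim 2, applied to $y$ or $-y$, covers every remaining vector. This proves Theorem 5. ∎

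## 6. Enumeration: proof of Theorem D

**Lower bound.** We use a count of signed binary expansions that appears in [4]. Let $r_m(q)$ count the vectors $x\in T^m$ with $\sum_i2^{i-1}x_i=q$. Then
$$r_m(2q)=r_{m-1}(q),\qquad r_m(2q+1)=r_{m-1}(q)+r_{m-1}(q+1).$$
Put $q_m=(2^m-(-1)^m)/3$. For $m\ge2$, the two numbers $(q_m\pm1)/2$ are $q_{m-1}$ and $2q_{m-2}$. Hence $r_m(q_m)=F_{m+1}$.

The weights $(1,2,\dots,2^{n-2},q_{n-1})$ therefore vanish on exactly $F_n$ nonzero pairs $\pm x\in T^n$. All these vectors have last coordinate $\pm1$, so no three of them sum to zero. The ties can be broken independently, and $t_n\ge2^{F_n}$.

**Upper bound.** Let $C$ be the set of positive vectors of a term order. List $C$ by increasing support size, in uniformly random order within each size. Call a vector *new* if it is not a sum of two earlier vectors. The new vectors determine $C$, since $C$ is their closure under sums that lie in $T^n$. Let $N_k$ count the new vectors of support size $k$.

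First, $N_k\le\binom nk$. Two distinct elements of $C$ with the same support have the form $a+b$ and $a-b$, where $a,b$ are nonzero and have disjoint supports. If $-a$ were in $C$, then both $b$ and $-b$ would be in $C$. So $a\in C$, and one of $a\pm b$ is not new.

For a second bound, fix $A\subseteq[n]$. Let $V_A$ consist of the vectors $x\in C$ of support size $k$ with $1_A+x\in\{0,1\}^n$. Draw an arc $x\to x'$ when $x-x'$ lies in $C$ and has support size less than $k$. A new vector precedes all its out-neighbours, so $x$ is new with probability at most $1/(1+d^+(x))$.

An independent set in this digraph gives a binary code of minimum distance at least $k$. By Plotkin's bound, its size is at most $a_k=2n\cdot2^{\max(0,n-2k)}$. By Turán's theorem, at most $2^{j+2}a_k$ vertices satisfy $1+d^+<2^{j+1}$. Summing over dyadic ranges gives
$$\sum_{x\in V_A}\frac1{1+d^+(x)}\le4na_k$$
(compare [1]). Each $x$ of support size $k$ lies in $2^{n-k}$ of the sets $V_A$. Therefore
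$$\mathbb E N_k\le8n^2\min\left\{\binom nk,\ 2^{\max(k,n-k)}\right\}\le8n^2\,2^{0.773n}.$$
For the last inequality, use the binomial coefficient when $\min(k,n-k)\le0.227n$, since the binary entropy of $0.227$ is less than $0.773$. Otherwise use the second term.

So every term order is determined by at most $8n^32^{0.773n}$ vectors of $T^n$. Since $2^{0.773}<1.71$, we get $\log_2t_n\le1.71^n$ for large $n$. ∎
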